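\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Pic}{Pic}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\theenumi}{\roman{enumi}}

\title{The geography of irregular Gorenstein stable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J10, 14J29}
\keywords{stable surfaces, irregular surfaces, geography}

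\begin{document}
\begin{abstract}
We determine all triples $(K^2,p_g,q)$ that occur for irregular Gorenstein stable surfaces. In particular $q\le K^2$, and the surfaces attaining this bound are glued from planes and quadrics along lines.

We also answer two questions of Franciosi, Pardini and Rollenske on non-Gorenstein stable surfaces with $K^2=1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
One of the first things to ask about a class of surfaces is which numerical invariants it realises. In this paper we settle the question for irregular Gorenstein stable surfaces.

The possible pairs $(K^2,\chi)$ of Gorenstein stable surfaces are known. Liu and Rollenske proved $\chi\ge -K^2$ and $p_g\le K^2+1$ and realised almost all pairs \cite{LR16}. Chen classified the case $p_g=K^2+1$ \cite{Chen}, and recently Liu and Rollenske excluded $\chi=-K^2$ \cite[Prop.~6.1]{LR26}. These results do not say how $\chi$ splits into $p_g$ and $q$. For $K^2=1$ this was decided by Franciosi, Pardini and Rollenske \cite[Thm.~A]{FPRa}: precisely two such surfaces are irregular. Both have $p_g=0$ and $q=1$, arise from a plane with four lines, and are isolated in moduli. We give the answer for every value of $K^2$.

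\begin{thmA}
Let $d\ge1$, $p\ge 0$ and $q\ge 1$ be integers. A Gorenstein stable surface $X$ with $K_X^2=d$, $p_g(X)=p$ and $q(X)=q$ exists if and only if
\[ q\le d\qquad\text{and}\qquad 2p\le\max\{d,\;2d-q-2\}.\]
\end{thmA}

By Riemann--Roch the first inequality reads $P_2\ge p_g+1$, which sharpens the bound $P_2\ge1$ of \cite{LR26}. The second one is the main point. It replaces Debarre's inequality $K^2\ge 2p_g$ for minimal irregular surfaces of general type \cite{Deb}. The latter remains true for $K^2\le4$, and fails for every $K^2\ge5$.

The two surfaces of \cite{FPRa} are the first members of the following series.

\begin{thmB}
A Gorenstein stable surface $X$ has $q(X)=K_X^2$ if and only if every component of its normalisation, with its conductor, is
\[(\pp^2,\text{ four general lines})\quad\text{or}\quad(\pp^1\times\pp^1,\text{ three lines from each ruling})\]
and its cusp matrix has rank one. For each value of $K^2$ these surfaces form a finite non-empty set, and each is a connected component of the moduli space of stable surfaces.
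\end{thmB}

The cusp matrix is an integer matrix, introduced in \cite{FPRa}, that is read off from the gluing (see Section~\ref{sec:max}).

It is asked in \cite[\S1, \S4.3]{FPRa} whether a non-Gorenstein stable surface with $K^2=1$ can have $\chi\le0$, and whether a normal one can be irregular. We answer both questions. The answer to the first shows that Theorem~A needs the Gorenstein hypothesis.

\begin{thmC}
An irregular normal stable surface, of any index, satisfies $K^2\ge2\chi\ge2$. There is a non-normal stable surface with $K^2=1$, $q=3$ and $\chi=-2$.
\end{thmC}

The proof of Theorem~A is based on cutting $X$ along double curves twice: first along those in the base locus of $|K_X|$, then along those contracted by the canonical map. Section~\ref{sec:tools} contains estimates for the resulting pieces. In Section~\ref{sec:main} we combine them and construct the examples, and in Section~\ref{sec:nongor} we prove Theorem~C.

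Several of the tools are borrowed. \'Etale covers are used as by Bombieri \cite{Bom}, paracanonical curves as in \cite{Deb, FPRa}, and the cup product on $H^1(\OO_X)$ as by Beauville \cite{Bea}. The examples extend the construction from planes with four lines in \cite[\S5]{LR16}.

\section{Stable log surfaces}\label{sec:prelim}
We work over $\mathbb C$. Stable surfaces are projective and connected.

\begin{defin}
By a \emph{log surface} we mean a connected projective semi-log-canonical (slc) surface pair $(Y,\Delta)$, with $\Delta$ reduced and possibly zero, such that $L=K_Y+\Delta$ is ample and Cartier. We put
\[ d=L^2,\quad 2b=L\Delta,\quad p=h^0(\omega_Y),\quad q=h^1(\OO_Y),\quad \chi=\chi(\OO_Y),\quad P=h^0(\omega_Y\otimes L).\]
A \emph{double curve} is an irreducible component of the non-normal locus $D$.
\end{defin}

Pull-backs of $L$ are again called $L$, and degrees of curves refer to $L$. We view $\omega_Y$ as the subsheaf $\II_\Delta\otimes L$ of $L$. The surface $Y$ is Cohen--Macaulay, hence connected in codimension one.

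\subsection{Gluing and cutting}
Let $\bar Y$ be the normalisation and $\bar D$ the conductor. By Koll\'ar's theorem \cite[Thm.~5.13]{Kol}, slc pairs with ample log canonical class correspond to log-canonical pairs $(\bar Y,\bar D+\bar\Delta)$ with ample log canonical class, together with an involution $\tau$ of the normalisation $\bar D^\nu$ that preserves the different. A section of $mL$ descends to $Y$ if and only if $\tau$ multiplies its residue by $(-1)^m$ \cite[Prop.~5.8]{Kol}. If $\Delta=0$, the glued surface is Gorenstein if and only if $K_{\bar Y}+\bar D$ is Cartier and $\tau$ acts freely on the preimages of the nodes of $\bar D$ \cite[\S3.1]{FPRb}.

The local structure of a log surface is as follows (\cite{KSB}, \cite[\S2.2]{LR16}). The curve $\bar D+\bar\Delta$ is nodal; we call its nodes the \emph{nodes of $\bar Y$}. Along this curve $\bar Y$ is smooth, except for cyclic quotient singularities at nodes. Elsewhere the singularities are canonical, simple elliptic or cusps. The nodes over a given point of $Y$ are linked by $\tau$ either into a cycle, and then the point is a degenerate cusp, or into a chain that ends in two branches of $\Delta$. The curve $\Delta$ is nodal with $\omega_\Delta=L|_\Delta$. In particular \emph{$L\Delta$ is even}.

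To \emph{cut} $Y$ along a union $B$ of double curves means to forget $\tau$ over $B$ and to add the preimage of $B$ to the boundary. The result is a disjoint union $Y'$ of log surfaces. The sections of $\omega_{Y'}\otimes L^{m}$ are the sections of $L^{m+1}$ on $Y$ that vanish on $\Delta\cup B$.

\subsection{Cohomology}
We use the following results.
\begin{itemize}
\item $H^i(\omega_Y\otimes L)=0$ for $i>0$. If $\Delta=0$ and $W$ is a reduced union of double curves, degenerate cusps and simple elliptic points, then $W$ is seminormal and $H^0(Y,2K_Y)\to H^0(W,2K_Y)$ is onto \cite[Thms.~1.7, 1.11, 1.13]{Fujino}.
\item $\Pic^0(Y)$ is semi-abelian, since $Y$ is seminormal \cite[Thm.~4.1.7]{Ale}. So if $q>0$, there are connected cyclic \'etale covers of every degree.
\item A normal stable surface has $\chi\ge1$ \cite[Thm.~2]{Bla}.
\end{itemize}
Duality and Riemann--Roch for Cartier divisors \cite[\S3]{LR16} give $P=\chi+d-b$. We write this as
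\begin{equation}\label{eq:w}
w:=q+b-1=d+p-P.
\end{equation}

Let now $\Gamma$ be a double curve of a Gorenstein stable surface $X$. Let $\cc$ be the reduced divisor on $\Gamma^\nu$ lying over the degenerate cusps, and $N$ the line bundle defining the double cover of $\Gamma^\nu$ induced by $\bar D^\nu\to D^\nu$. Then $\deg N\ge0$ and
\[L|_{\Gamma^\nu}=K_{\Gamma^\nu}+N+\cc .\]
A section of $K_X$ induces a one-form on $\bar D^\nu$. Its residues at the points over a given degenerate cusp agree up to sign, and we regard one of them as the value of the section at the cusp.

\begin{lem}\label{lem:curve}
If $\Gamma$ has degree one and a triple point, then all sections of $K_X$ vanish on $\Gamma$. Otherwise $|2K_X|$ has no base point on $\Gamma$. In both cases some section of $2K_X$ is non-zero on $\Gamma$.
\end{lem}
\begin{proof}
By Fujino's theorem, degenerate cusps are not base points of $|2K_X|$, and sections of $2K_X|_\Gamma$ lift to $X$.

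In the first case $\Gamma^\nu=\pp^1$, $N$ is trivial, and the three residues of a section are equal up to sign. Their sum is zero, so they vanish, and so does the section.

In the second case, note that sections of $2L-\cc=K_{\Gamma^\nu}+N+L$ descend to $\Gamma$. This suffices if $\deg(N+L)\ge2$. Otherwise $L\Gamma=1$ and $(g(\Gamma^\nu),\deg\cc)$ is $(1,1)$ or $(0,3)$. Then $p_a(\Gamma)\le1$, so $2L|_\Gamma$ is globally generated.
\end{proof}

\section{Estimating invariants}\label{sec:tools}

\subsection{Blocks}
We start with a version of Hopf's lemma for reducible schemes. It is a linear analogue of Kneser's addition theorem (compare \cite{BL}).

\begin{lem}\label{lem:hopf}
Let $U,U'$ be spaces of sections of two line bundles on a reduced projective scheme $R$. Assume that the complement $R^\circ$ of the two base loci is dense and has $c$ connected components. Then $\dim UU'\ge\dim U+\dim U'-c$. The inequality is strict if $U=U'$ and $U$ maps some component onto a surface.
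\end{lem}
\begin{proof}
For irreducible $R$ this is Hopf's lemma. Strictness holds because a non-degenerate surface in $\pp^n$ imposes at least $3n$ conditions on quadrics.

In general, add the irreducible components one at a time, starting with a prescribed one. We can arrange that all but $c$ of them meet an earlier one inside $R^\circ$. When $R_i$ is added, the restrictions of $U$ and $U'$ grow by the spaces $U_i$ and $U_i'$ of restricted sections vanishing on the earlier components. The restriction of $UU'$ grows by at least
\[\dim\bigl(U_i\cdot U'|_{R_i}+U|_{R_i}\cdot U_i'\bigr)\ge\dim U_i+\dim U_i'-1 .\]
If $R_i$ meets an earlier component inside $R^\circ$, then $U_i\subsetneq U|_{R_i}$ and $U'_i\subsetneq U'|_{R_i}$, and the term $-1$ can be dropped.
\end{proof}

\begin{defin}
A log surface is a \emph{block} if no double curve lies in the base locus of $V=H^0(\omega_Y)\subset H^0(L)$. A block is \emph{closed} if $\Delta=0$.
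\end{defin}

A block with $p=0$ is normal, and a connected \'etale cover of a block is a block. If $p\ge 1$, then $V^2\subset H^0(\omega_Y\otimes L)$ has dimension at least $2p-1$ by Lemma~\ref{lem:hopf}. Hence every block satisfies
\begin{equation}\label{eq:eps}
w\le d,\qquad \eps:=P-2p+1\ge0,\qquad w=d-p+1-\eps ,
\end{equation}
and $V^2$ has codimension at most $\eps$.

Let $X$ be a Gorenstein stable surface and $B$ a union of double curves in the base locus of $|K_X|$. Let $Y_j$ be the pieces obtained by cutting along $B$. Then $P_2(X)=h^0(B,2K_X)+\sum P(Y_j)$, so \eqref{eq:w} gives
\begin{equation}\label{eq:sum}
K_X^2=\sum d(Y_j),\quad p_g(X)=\sum p(Y_j),\quad q(X)=1-h^0(B,2K_X)+\sum w(Y_j).
\end{equation}
If $B$ contains all double curves in the base locus, the $Y_j$ are blocks. If $B\neq\emptyset$, then $q(X)\le\sum w(Y_j)$ by Lemma~\ref{lem:curve}.

\subsection{Cells}
Let $(Y,\Delta)$ be a log surface. A non-zero subspace $V\subset H^0(L)$ is \emph{admissible} if its restriction to each double curve has rank at least one, and its restriction to each component of $\Delta$ has rank at most one. For a block with $p\ge1$ we always take $V=H^0(\omega_Y)$. The image $\Sigma$ of the rational map given by $V$ is connected.

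\begin{defin}
A double curve is \emph{vertical} if $V$ has rank one on it. The \emph{cells} are the log surfaces $Z$ obtained by cutting $Y$ along all vertical curves. The \emph{type} of $Z$ is the dimension of its image $\Sigma_Z\subset\Sigma$. We write $d_Z=d(Z)$, and $n_Z$ for the dimension of the projective span of $\Sigma_Z$.
\end{defin}

Every vertical curve contains a base point of $V$, because $L$ is ample.

Given a cell $Z$, let $S_0$ be the minimal resolution of $\bar Z$, blown up at those nodes that are smooth points of $\bar Z$. Let $S\to S_0$ resolve the rational map, so that $L=M+\Phi$ on $S$ with $M$ free and $\Phi$ fixed. The strict transform $\tilde D$ of the conductor of $Z$ is smooth. Gluing $S$ along $\tilde D$ by $\tau$ gives a surface $\tilde Z$ with only double crossings and pinch points, which maps to $Z$ and to $\Sigma_Z$. We also write $M$, or $M_Z$, for the pull-back to $\tilde Z$ of a general hyperplane. It is a nodal curve.

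If $Z$ has type $1$, then $\Sigma_Z$ is irreducible and all components and double curves of $\tilde Z$ dominate it. Stein factorisation gives a map $f\colon\tilde Z\to T$ onto a smooth curve of genus $g$, with connected general fibre $F$. We have $M=f^*A$ with $a:=\deg A\ge n_Z$. The boundary curves of $Z$ that come from vertical curves map to points of $T$, which we call \emph{special}. Let $\xi$ be the reduced divisor of special points and $t=\deg\xi$.

\begin{lem}\label{lem:noether}
\begin{enumerate}
\item If $Z$ has type $2$, then $M$ is connected and $M^2\ge 2n_Z-2$.
\item If $\Delta'$ is the part of $\Delta$ in the base locus of $V$, then
\[\dim V-1\le\sum_Z n_Z\le\sum_Z LM_Z\le d-L\Delta'.\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) The curve $M$ is irreducible on each component with two-dimensional image. On any other component it is a union of fibres, and each of these meets all curves of $\tilde D$ on that component. So $M$ is connected.

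View $s\in V$ as a two-form on $S$. It has at most simple poles, along $\tilde D$, along boundary curves and along exceptional curves. A curve of the last two kinds that is not in $\Phi$ has intersection number zero with $M$. Hence
\begin{equation}\label{eq:regular}
\text{every $s\in V$ is a regular section of $\omega_{\tilde Z}$ near $M$.}
\end{equation}
This holds for cells of type $1$ as well.

Put $H=\OO_M(M)$. This bundle is globally generated and $h^0(H)\ge n_Z$. By \eqref{eq:regular}, $\omega_M\otimes H^{-1}$ is generated at the nodes and the generic points of $M$. Lemma~\ref{lem:hopf} gives $h^0(H)+h^1(H)\le p_a(M)+1$. By Riemann--Roch this is Clifford's inequality $\deg H\ge2h^0(H)-2$.

(ii) The first inequality holds because $\Sigma$ is connected. For type $2$ we have $LM\ge M^2\ge n_Z$, and for type $1$ we have $LM=a\,LF\ge n_Z$. The last inequality is clear.
\end{proof}

\begin{rem}\label{rem:tree}
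Suppose that there is no cell of type $2$ and that $\sum a_Z=\dim V-1\ge1$, the sum being over the cells of type $1$. Then $\Sigma$ is a connected curve of minimal degree. So each $T$ maps isomorphically onto a rational normal curve, and different cells give different components. Starting from any component, the components can be ordered so that each meets the span of the earlier ones in a single point. We then say that $\Sigma$ is a \emph{tree}. A reducible tree has at least two \emph{leaves}, that is, components meeting the rest in a single point.
\end{rem}

\subsection{Irregularity}
In the rest of this section $Y$ is a block with $p\ge1$.

\begin{lem}\label{lem:inj}
Let $Z$ be a cell of type $2$ and $C=M$, or a cell of type $1$ with $g=0$ and $C=F$. Then $\Pic^0(Z)\to\Pic^0(C)$ has finite kernel.
\end{lem}
\begin{proof}
In the first case blow up the base points of a general pencil. In both cases $C$ is then a general fibre of a map $\tilde Z\to\pp^1$ that is non-constant on all components and double curves.

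An infinite kernel contains elements of any prime order $\ell$. Such an element defines a connected \'etale cover of $Z$ that splits over $C$. This cover is connected in codimension one, so its pull-back to $\tilde Z$ stays connected when finitely many fibres are removed. The connected components of its fibres thus form a connected cyclic cover of degree $\ell$ of an open subset of $\pp^1$. This has non-trivial monodromy around some point. Then $\ell$ divides all multiplicities of the fibre of $S$ over that point, which is impossible for large $\ell$.
\end{proof}

\begin{lem}\label{lem:q}
\begin{enumerate}
\item If $Y$ is closed, has no vertical curve and is of type $2$, then $q\le p_a(M)-2p+3$ and $p_a(M)\le LM+1$.
\item Let $Z$ be a cell of type $1$ with $g=0$ and $t\le 2$. Assume that $LF=1$, or that $LF=2$ and $d_Z\ge3$. Then $q(Z)\le1$. If moreover $\bar Z\dashrightarrow T$ is undefined at two nodes, then $q(Z)=0$.
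\end{enumerate}
\end{lem}
\begin{proof}
Let $C$ be as in Lemma~\ref{lem:inj}, with image $C'\subset Z$. By duality, the residues of sections of $\omega_Z(C')$ annihilate $H^1(\OO_Z)$. Since $H^1(\OO_Z)$ injects into $H^1(\OO_C)$, a space of such residues of dimension $r$ inside $H^0(\omega_C)$ gives $q(Z)\le p_a(C)-r$.

In (i), let $s_0\in V$ define $M$ and take the residues of $ss'/s_0$ with $s,s'\in V$. They lie in $H^0(\omega_M)$ by \eqref{eq:regular}. They span a space isomorphic to $(V|_M)^2$, of dimension at least $2p-3$.

In (ii), let $F$ lie over $y$. As $\deg(A+y-\xi)\ge0$, there is a rational section of $A-\xi$ whose only pole is a simple pole at $y$. It yields a non-zero residue, so $q(Z)\le p_a(F)-1$.

It remains to bound the genus. On $S_0$ we have $L=K_{S_0}+\tilde D+E$, where $E\ge0$ contains all curves over the nodes. Let $C_0$ be the curve on $S_0$ corresponding to $C$. The number $(K+\tilde D+C_0)C_0$ does not increase when we blow up and take strict transforms, and on $S$ it equals $2p_a(C)-2$. Hence
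\[2p_a(C)-2\le LC+C_0^2-EC_0 .\]
In (i) we have $C_0^2\le LC$. In (ii) the index theorem, applied on each component, gives $C_0^2\le1$. Each node where the map is undefined contributes at least $1$ to $EC_0$. The claims follow.
\end{proof}

\subsection{Thin cells}
Cells of type $1$ carry sections of $2L$ that come from the curve $T$.

\begin{lem}\label{lem:remove}
Let $Z_1,\dots,Z_m$ be distinct cells of type $1$ with $a_i>2g_i-2+t_i$. Let $R\subset Y$ be the union of all vertical curves and of the images of all other cells. Let $c$ be the number of connected components of the complement of the base locus in $R$. Then the sections of $2L$ vanishing on the base locus of $V$ form a space of dimension at least
\[2p-c+\sum_i(g_i+t_i-1).\]
\end{lem}
\begin{proof}
The kernel of $V\to V|_R$ embeds in $\bigoplus H^0(A_i-\xi_i)$, which has dimension $\sum(a_i-t_i+1-g_i)$. By Lemma~\ref{lem:hopf},
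\[\dim V^2|_R\ge2p-c-2\sum(a_i-t_i+1-g_i).\]
A section of $2A_i-\xi_i$ defines a section of $2L$ on $Z_i$ that vanishes on the boundary and on the base locus. We extend it by zero. This gives $\sum(2a_i-t_i+1-g_i)$ further sections, which vanish on $R$.
\end{proof}

A cell $Z$ of type $1$ is \emph{thin} if $LF=1$. It is then irreducible, and each fibre contains exactly one non-exceptional curve, of degree one. We call the $t$ such curves over the special points the \emph{sides} of $Z$. A point where $\bar Z\dashrightarrow T$ is undefined is a base point of $V$ and lies on the image of every fibre. As $LF=1$, there is at most one such point. We call it the \emph{vertex}.

\begin{lem}\label{lem:thin}
Let $Z$ be thin and let $\Delta_Z$ be the part of $\Delta$ on $Z$.
\begin{enumerate}
\item We have $2g-2+t\le L\Delta_Z$.
\item If $Y$ is closed, then $Z$ has a vertex. Either $g=0$ and $t\in\{0,2\}$, or $g=1$, $t=0$ and the vertex is simple elliptic.
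\item If $Y$ is closed and has $m\ge1$ thin cells with $t=2$ whose vertices have distinct images in $Y$, then $\eps\ge2m$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that there is a vertex. It lies on all sides, so $t\le2$. An exceptional curve over it dominates $T$. So $g=0$ unless the vertex is simple elliptic, in which case $g\le1$ and $t=0$.

Suppose that there is no vertex. Then some component $\Delta_0$ of $\Delta_Z$ dominates $T$, since otherwise $\omega_F=L|_F$ would have odd degree. The normalisation of $\Delta_0$ contains a preimage of a node over each special point, so $L\Delta_0\ge2g-2+t$.

This proves (i). It also proves (ii), because the boundary of $Z$ has even degree.

In (iii), the vertex of the cell $Z_i$ is a node formed by its two sides, and it maps to a degenerate cusp $Q_i$. Follow the cycle of nodes over $Q_i$, starting at this vertex. The cycle can enter a cell $Z_j$ only through a base point on a side. Sides have degree one, so that point is the vertex of $Z_j$, and then $j=i$. Thus the rest of the cycle joins the two sides of $Z_i$ inside $R$. It follows that $c=1$ in Lemma~\ref{lem:remove}. We obtain $2p-1+m$ sections vanishing at all $Q_i$, and these points impose $m$ independent conditions on $|2K_Y|$.
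\end{proof}

\subsection{Paracanonical curves}
Let $X$ be a closed block. Each $s\in V$ defines a map $s\cup{}\colon H^1(\OO_X)\to H^1(K_X)=H^1(\OO_X)^*$, which is skew-symmetric. We call $s$ \emph{null} if this map is zero.

\begin{lem}\label{lem:para}
Assume that $X$ has no vertical curve, and is of type $2$, or of type $1$ with $a=1$. Assume that for general $\eta\in\Pic^0(X)$ some non-zero section of $K_X+\eta$ vanishes on no double curve. Then $2q\le d$.
\end{lem}
\begin{proof}
Near a general point $\eta_0$ choose holomorphic families of such sections $s_\eta$ of $K_X+\eta$ and $s'_\eta$ of $K_X-\eta$. For general $M$ and $\eta$ close to $\eta_0$, they cut out divisors supported on the smooth locus of $M$.

The product $s_\eta s'_\eta|_M$ lies in the restriction of $H^0(2K_X)$, which has dimension at most $P-p=d+1-q$. The divisor of the product determines that of $s_\eta|_M$ up to finitely many choices. By Lemma~\ref{lem:inj} it therefore determines $\eta$ up to finitely many choices. Hence $q\le d-q$.
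\end{proof}

\begin{lem}\label{lem:residue}
Assume $q=2$ and $p\ge\max\{2,d-1\}$. Let $s,s'\in V$ have a finite common zero scheme $\zeta$, with $s$ null. Then $d\ge3$, and $\zeta$ is supported at a single point, which is a base point of $|2K_X|$.
\end{lem}
\begin{proof}
The curve $C=\{s=0\}$ has $\omega_C=2K_X|_C$ and
\[h^0(\OO_C)=1,\qquad h^0(K_X|_C)=p+1,\qquad h^0(\omega_C)=d+1 .\]
Trivialise $K_X$ near $\zeta$, and let $U,W\subset\OO_\zeta$ be the images of $H^0(K_X|_C)$ and $H^0(\omega_C)$. Then $\dim \OO_\zeta=d$, $\dim U=p$, $\dim W=d-p\le1$ and $U^2\subset W$. By the residue theorem, $U$ and $W$ are orthogonal for the perfect residue pairing on $\OO_\zeta$.

Since $\dim U>\dim U^2$, the space $U$ contains no unit. Having codimension at most one, it is a maximal ideal $\mm$, and $d=p+1\ge3$. Orthogonality gives $W\mm=0$, so $\mm^3=0$. Thus $\OO_\zeta$ is local and $W\subset\mm$.
\end{proof}

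\section{Irregular Gorenstein stable surfaces}\label{sec:main}
Theorem~A is the combination of Propositions~\ref{prop:q}, \ref{prop:exist} and \ref{prop:pg}. Theorem~B is proved on the way.

\subsection{Surfaces of maximal irregularity}\label{sec:max}
By \eqref{eq:w}, a Gorenstein stable surface has $q=d+1-(P-p)$.

\begin{prop}\label{prop:q}
Every Gorenstein stable surface $X$ satisfies $q\le d$.
\end{prop}
\begin{proof}
If $X$ is not a block, use \eqref{eq:sum} and \eqref{eq:eps}. If it is a block, we need $P>p$. For $p\ge2$ this follows from $P\ge2p-1$. For $p\le1$ we have $P\ge2$, by Blache's theorem if $X$ is normal and by Lemma~\ref{lem:curve} otherwise.
\end{proof}

\begin{prop}\label{prop:max}
Let $X$ be a non-normal Gorenstein stable surface with $q=d$. Then each component $(\bar X_i,\bar D_i)$ of the normalisation is one of the two pairs in Theorem~B.
\end{prop}
\begin{proof}
For $d=1$ this is \cite[Thm.~A and \S4.1]{FPRa}, so let $d\ge2$.

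\emph{Step 1: the double curves.} Let $e$ be the number of degenerate cusps and $r$ the rank of the evaluation of $H^0(K_X)$ at them. Restricting first to $D$ and then to the cusps, we get
\begin{align*}
P&=e+\sum_\Gamma h^0(K_{\Gamma^\nu}+N+L)+\sum_iP(\bar X_i),\\
p&\le r+\sum_\Gamma h^0(K_{\Gamma^\nu}+N)+\sum_ip(\bar X_i).
\end{align*}
Therefore
\[1=P-p\ge(e-r)+\sum_\Gamma\bigl(L\Gamma-h^0(N^{-1})\bigr)+\sum_i\bigl(P(\bar X_i)-p(\bar X_i)\bigr),\]
and all terms are non-negative. The term of $\Gamma$ vanishes only if $L\Gamma=1$ and $N$ is trivial. In that case $\deg\cc$ is odd, so the residue theorem gives a non-trivial relation among the values at the cusps, and $e>r$. We conclude:
\begin{itemize}
\item[(a)] Either all double curves have degree one and trivial $N$, or $D$ is irreducible with $LD=1+h^0(N^{-1})$.
\item[(b)] $P(\bar X_i)=p(\bar X_i)$, that is, $w(\bar X_i)=d(\bar X_i)$, for all $i$.
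\item[(c)] The estimate for $p$ is an equality. So every anti-invariant holomorphic one-form on $\bar D^\nu$ is the residue of a section of $K_X$.
\end{itemize}
By (a), if $\tau$ preserves a component of $\bar D^\nu$, then $\bar D$ is irreducible of arithmetic genus two.

\emph{Step 2: $p(\bar X_i)=0$.} Otherwise (b) and Hopf's lemma give $h^0(\bar X_i,L)=1=p(\bar X_i)$. So all sections of $L$ vanish on $\bar D_i$. Dually, $\Pic^0(\bar X_i)\to\Pic^0(\bar D_i)$ is onto, and hence $\Pic^0(\bar D_i)$ is compact. Thus some component of $\bar D_i^\nu$ has positive genus, and it has genus two if $\tau$ preserves it. In either case some anti-invariant holomorphic form is non-zero on it. This contradicts (c).

\emph{Step 3: $q(\bar X_i)=0$.} Suppose that $0\ne v\in H^1(\OO_{\bar X_i})$, and let $S$ be a resolution of $\bar X_i$. By (b) and Step~2 we have $h^0(K_S+L)=0$, so $\chi(\OO_S)+\frac12L(K_S+L)=0$. Therefore $S$ has a ruling $\alpha\colon S\to C$, and $g(C)\ge1$.

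By Kawamata--Viehweg vanishing, $\alpha_*\OO_S(K_S+L)\otimes\eta$ has no cohomology for any $\eta\in\Pic^0(C)$. So the Fourier--Mukai transform of this sheaf is zero, and hence so is the sheaf \cite{Muk}. Thus $L$ has degree one on the fibres. The class $v$ is trivial on the exceptional curves, so these lie in fibres. It follows that $\bar D_i$ has degree three over $C$.

Extend $v$ by zero to $\bar X$. It annihilates the residues of sections of $L$, so its restriction to $\bar D^\nu$ is $\tau$-invariant by (c). The integral of $v\wedge\bar v$ over a component of $\bar D_i^\nu$ is a fixed non-zero multiple of its degree over $C$. If $\tau$ preserved no component, the components dominating $C$ would come in pairs of equal degree, which is impossible.

So $\bar D$ is irreducible of arithmetic genus two. Then $C$ is elliptic, and (b) gives $d=w(\bar X)=1$, against our assumption.

\emph{Step 4: conclusion.} Write $d_i=d(\bar X_i)$. By (b) we now have $L\bar D_i=2d_i+2$. Since $d\ge2$, this excludes the second case of (a), where $L\bar D\le4$. So all components of $\bar D_i$ have degree one.

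Riemann--Roch gives $h^0(\bar X_i,L)\ge d_i+2$. By Fujita's classification of polarised varieties of $\Delta$-genus zero \cite{Fujita}, $L$ embeds $\bar X_i$ as a surface of minimal degree. The Veronese surface contains no lines. On a singular cone all lines are concurrent, whereas $\bar D_i$ is nodal. On a smooth scroll $\bar D_i$ has degree three on the rulings, and only the quadric has three lines that are not rulings. This leaves the two pairs in the statement.
\end{proof}

Let $X$ be glued from $m$ of these pairs, with $\tau$ exchanging the lines in pairs. It has $d+m$ double curves. Orient the cycle of nodes over each degenerate cusp $Q$, and order the two lines over each double curve $\Gamma$. The \emph{cusp matrix} has as $(Q,\Gamma)$-entry the number of times the cycle crosses $\Gamma$, counted with signs. Up to a factor $\pm2$ it is the matrix of \cite[\S3.3]{FPRa}, where its kernel is shown to have dimension $q+m-1$. Hence its rank is $d+1-q$.

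\begin{proof}[Proof of Theorem B, given Theorem A]
If $q=d$, then Theorem~A gives $2p\le d$, so $\chi<1$. Thus $X$ is not normal and Proposition~\ref{prop:max} applies. Each line of the two pairs carries three nodes, so $\tau$ cannot preserve a line. The characterisation now follows from the formula for the rank.

The involution $\tau$ is determined by its action on the preimages of the nodes, so there are finitely many such surfaces for each $d$. There is at least one by Theorem~A.

In a family of stable surfaces, being Gorenstein is an open condition and $K^2$ is locally constant. So is $q$, because slc singularities are Du Bois (\cite{KK}, \cite[Ch.~6]{Kol}). Our finite set is therefore open and closed in the moduli space.
\end{proof}

\subsection{Interlude: rings of planes}
Let $L_1,\dots,L_4\subset\pp^2$ be general lines, and let $x_{ij}\in L_i$ be the point where $L_i$ meets $L_j$. An isomorphism between two lines is determined by a bijection of these marked points.

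A conic is determined by arbitrary values at the six nodes. Hence, for a log surface glued from such planes by exchanging lines in pairs, $P$ is the number of degenerate cusps. We use three such log surfaces, each with two boundary lines.

\begin{exam}
The piece $\mathsf N$ is one plane with $L_3$ glued to $L_4$ so that $\tau(x_{34})\ne x_{43}$. It has no degenerate cusp, so $P=p=0$.
\end{exam}

\begin{exam}
The piece $\mathsf A$ consists of two planes, with lines $L_i$ and $L_i'$. For $\{i,j,k\}=\{1,2,3\}$ we glue $L_i$ to $L_i'$ by
\[x_{i4}\mapsto x'_{i4},\qquad x_{ij}\mapsto x'_{ik},\qquad x_{ik}\mapsto x'_{ij}.\]
The six nodes off the boundary form one cycle, so $P=1$.

On both planes take the same two-form with simple poles along the triangle $L_1+L_2+L_3$. Its residue is anti-invariant, since $\tau$ exchanges the two poles on each line. Thus $\omega_{\mathsf A}\cong\OO_{\mathsf A}$ and $p=1$. Moreover $h^0(L)=P=1$, so all sections of $L$ vanish on the boundary.
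\end{exam}

\begin{exam}
The piece $\mathsf E_m$ consists of $m\ge1$ planes. In each we take $L_1=\{x=0\}$, $L_2=\{y=0\}$ and $L_3,L_4=\{z=\pm(x+y)\}$, and glue $L_3$ to $L_4$ by $z\mapsto-z$. For $i<m$ we glue $L_2$ in the $i$-th plane to $L_1$ in the next one, with $x_{21}\mapsto x_{12}$. There is one degenerate cusp in each plane and one between any two consecutive planes, so $P=2m-1$.

A section of $\omega$ is given by linear forms $\alpha_ix+\beta_iy$ subject to $\beta_1=\alpha_m=0$ and $\alpha_i=\pm\beta_{i+1}$, the signs being fixed by the gluing. So $p=m-1$.
\end{exam}

By \eqref{eq:w} the invariants are as follows.
\begin{center}
\begin{tabular}{cccc}
\toprule
piece & $d$ & $p$ & $w$\\
\midrule
$\mathsf N$ & $1$ & $0$ & $1$\\
$\mathsf A$ & $2$ & $1$ & $2$\\
$\mathsf E_m$ & $m$ & $m-1$ & $0$\\
\bottomrule
\end{tabular}
\end{center}

\begin{prop}\label{prop:exist}
All triples allowed by Theorem~A occur.
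\end{prop}
\begin{proof}
Arrange any non-empty collection of pieces in a ring, gluing the second boundary line of each to the first boundary line of the next. The result is a Gorenstein stable surface $X$. Let $B$ be the union of the new double curves. Then $h^0(B,2K_X)$ is the number of degenerate cusps on $B$.

We can make this number equal to one. The chains of nodes of a piece match its six marked boundary points in pairs. Either all three pairs join the two lines, or one does and each line carries an internal pair. Glue consecutive pieces without ever identifying two internal pairs. This creates no cycle and again yields a matching of one of the two kinds. In the first case close the ring by a $3$-cycle. In the second case close it without identifying the two internal pairs. Both give a single cycle.

Now all components of $B$ have a triple point, so $B$ lies in the base locus by Lemma~\ref{lem:curve}. By \eqref{eq:sum}, the triple $(K_X^2,p_g,q)$ is the sum of the triples $(d,p,w)$ of the pieces.

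If $2p\le q$, take $p$ copies of $\mathsf A$, $q-2p$ of $\mathsf N$ and $d-q$ of $\mathsf E_1$.

If $q<2p\le2d-q-2$, write $q=2j+r$ with $r\in\{0,1\}$. Take $j$ copies of $\mathsf A$, $r$ of $\mathsf N$ and one $\mathsf E_{p-j+1}$. Their total degree is $p+j+r+1\le d$, and we fill up with copies of $\mathsf E_1$.

The only remaining triples are $(2p,p,2p-1)$. For these take $p$ copies of $\mathsf A$ and close the ring by a transposition, so that $B$ carries two cusps. The curve $B$ is still in the base locus, because all sections of $L$ on $\mathsf A$ vanish on the boundary. So \eqref{eq:sum} gives $q=2p-1$.
\end{proof}

\subsection{The bound on the geometric genus}
We treat blocks with boundary and closed blocks separately. We write $k=d-p$, so that $2p>d$ means $p>k$.

\begin{prop}\label{prop:open}
A block with $\Delta\ne0$ and $2p>d$ satisfies $2p+w\le2d-2$.
\end{prop}
\begin{proof}
Assume that $w\ge2k-1$. We have $w=k+1-\eps$ by \eqref{eq:eps}, and $k\ge2b-1$ by Lemma~\ref{lem:noether}. Hence $b=1$, $w=q$, and
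\[(k,q,\eps)\in\{(1,1,1),\ (1,2,0),\ (2,3,0)\}.\]
In the first case $\chi=d-1$. A connected \'etale double cover then has geometric genus at least $2d-2$, while Lemma~\ref{lem:noether} bounds it by $2d-3$.

So $\eps=0$ and $q\ge2$. By Lemma~\ref{lem:hopf} there is no cell of type $2$, and summing over the cells of type $1$ gives
\begin{equation}\label{eq:open}
p-1\le\sum a_Z\le\sum a_Z\,LF_Z\le d-2=p+k-2 .
\end{equation}

\emph{Step 1: cutting along some vertical curve of degree one disconnects $Y$.} We first find a thin cell $Z$ with $g=0$ such that each side disconnects $Y$.

Suppose that $\sum a_Z=p-1$, so that $\Sigma$ is a tree. A thin cell $Z$ exists, since otherwise \eqref{eq:open} gives $p\le k$. There is a retraction $\Sigma\to\Sigma_Z$ that is constant on each other component. Different sides of $Z$ have different images, so they cannot be joined through other cells.

Suppose that $\sum a_Z=p$. Then $k=2$, $p\ge3$, and all cells of type $1$ are thin. By Lemma~\ref{lem:thin}(i) we have $\sum(2g_Z-2+t_Z)\le2<\sum a_Z$. So Lemma~\ref{lem:remove} applies to some cell $Z$, and it gives $0=\eps\ge g+t-c$. Since $c\le t$, we get $g=0$ and $c=t$, as required.

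If $t=0$, then $Y=Z$ and $q\le1$ by Lemma~\ref{lem:q}(ii). So $Z$ has a side, which proves the claim.

\emph{Step 2: a covering argument.} Let $\Gamma$ be such a curve and let $Y_0,Y_1$ be the two pieces. By parity, the boundary of $Y_i$ consists of a curve $\Gamma_i$ over $\Gamma$ and a part of $\Delta$ of degree one. Put $V_i=H^0(\omega_{Y_i}(\Gamma_i))$, $p_i=\dim V_i$ and $d_i=d(Y_i)$.

The residue map $V_i\to H^0(\omega_{\Gamma_i})$ is non-zero, and $2p_a(\Gamma_i)-2\le L\Gamma_i=1$. So $p_a(\Gamma_i)=1$ and the residue map is onto. Dually, $\Pic^0(Y_i)$ restricts trivially to $\Gamma_i$. It also follows that $V_i$ is admissible, that $V\to V_i$ is onto, and that $p=p_0+p_1-1$.

Lemma~\ref{lem:noether} gives $p_i\le d_i$. As $p\ge d-2$, we may assume $p_0=d_0$. The elements of $V_0^2$ vanishing on $\Gamma_0$ show that $P(Y_0)\ge2p_0-2$. Restriction to $Y_1$ shows that $P(Y_0)\le(2p-1)-(2p_1-1)=2p_0-2$. Since $p(Y_0)=p_0-1$, formula \eqref{eq:w} gives $q(Y_0)=1$ and $\chi(Y_0)=d_0-1$.

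Let $Y'\to Y_0$ be the triple cover defined by a point of order three in $\Pic^0(Y_0)$. The preimage $\Gamma'$ of $\Gamma_0$ consists of three disjoint copies, so
\[h^0(\omega_{Y'}(\Gamma'))\ge p(Y')+3-q(Y')=3\chi(Y_0)+2=3d_0-1 .\]
This space is admissible, so Lemma~\ref{lem:noether} bounds its dimension by $3d_0-2$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:closed}
A closed block $X$ with $q\ge1$ and $2p>d$ satisfies $2p+q\le2d-2$.
\end{prop}
\begin{proof}
Let $X$ be a counterexample with $d$ minimal. Then $q\ge2k-1$, and $q=k+2-\eps$ by \eqref{eq:eps}.

\emph{Step 1: $q\ge2$.} Suppose that $q=1$, so $k\le1$ and $\chi=p$. Let $X_n$ be a connected cyclic \'etale cover of large prime degree $n$. Then $p(X_n)\ge np$ and $\eps(X_n)\le n+1$. The Galois group acts freely and permutes the cells of $X_n$.

None of these cells is thin. A thin cell with $t=0$ would be all of $X_n$, and its vertex would give a fixed point. The translates of a thin cell with $t=2$ would give $\eps(X_n)\ge2n$ by Lemma~\ref{lem:thin}(iii).

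Thus $d_Z\ge2n_Z$ for cells of type $0$ or $1$, and $d_Z\ge 2n_Z-2$ for cells of type $2$. By Lemma~\ref{lem:noether},
\begin{equation}\label{eq:defect}
\sum_Z(d_Z-n_Z)\le nk+1\le n+1 .
\end{equation}
The degree of an invariant cell is a multiple of $n$. If all cells were invariant, there would be at most $d$ of them, and \eqref{eq:defect} would give $nd/2-d\le nk+1$. This is false for large $n$, since $2k<d$.

So there is a free orbit of cells. Every cell then has a boundary, hence a base point. For a cell of type $2$ we get $M\Phi\ge1$, because effective nef and big divisors are numerically connected. Therefore
\[d_Z=M^2+M\Phi+L\Phi\ge2n_Z-1 .\]
It follows that every cell has $d_Z-n_Z\ge\max\{1,(d_Z-1)/2\}$. By \eqref{eq:defect} there is a single orbit, with $d_Z=d$, $n_Z=d-1$ and $k=1$.

Since $2k<d$, this forces $d=3$. The cells have type $2$, with $M\Phi=1$ and $L\Phi=0$. So $\Phi$ is exceptional, and its part $\Phi_y$ over a base point $y$ has $M\Phi_y=-\Phi_y^2>0$. Hence each cell has exactly one base point. Adjacent cells share it, because vertical curves contain base points. So $X_n$ has a unique base point, which is fixed by the group. This is a contradiction.

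\emph{Step 2: $\eps\le1$, $p\ge2$, and no cell is thin.} The first claim follows from $q\ge\max\{2,2k-1\}$, and the second from $2\le q\le d<2p$. Let $Z$ be thin. By Lemma~\ref{lem:thin} we have $t=0$, so $X=Z$. If $g=0$, then $q\le1$ by Lemma~\ref{lem:q}(ii). If $g=1$, Lemma~\ref{lem:remove} gives $2p$ sections of $2K_X$ vanishing at the simple elliptic vertex, so $\eps\ge2$. Both are impossible.

\emph{Step 3: there is no cell of type $2$.} Otherwise Lemma~\ref{lem:hopf} gives $\eps=1$ and $H^0(2K_X)=V^2$. By Lemma~\ref{lem:curve} there is no vertical curve. Lemma~\ref{lem:q}(i) yields
\[k+1=q\le p_a(M)-2p+3\le LM-2p+4\le k-p+4 .\]
So $p=3$ and equality holds throughout. In particular $|K_X|$ has no fixed curve. Its general member $C$ is then reduced with $p_a(C)=p_a(M)$, so it is isomorphic to the nodal curve $M$. As $2p>d$, the pair $(d,q)$ is $(4,2)$ or $(5,3)$.

Let $(d,q)=(4,2)$. The null sections form a subspace of $V$ of dimension at least two. Let $x$ be a general point of a component with two-dimensional image. The sections vanishing at $x$ form a pencil with finite base locus, and it contains a non-zero null section. By Lemma~\ref{lem:residue}, $x$ is a base point of $|2K_X|$, which is absurd.

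Let $(d,q)=(5,3)$, so that $\chi=1$. By Lemma~\ref{lem:para} there is a double curve $\Gamma$ with $h^0(\II_\Gamma(K_X+\eta))\ge1$ for general $\eta$, hence for all $\eta\in\Pic^0(X)$. At $\eta=0$ this dimension is one, since $\Gamma$ is not vertical. So the section $s\in V$ vanishing on $\Gamma$ deforms in every direction of $\Pic^0(X)$. This means that $s$ is null.

Complete $s$ to a basis $s,s',s''$ of $V$ with $s'$ general, and let $C=\{s'=0\}$. As $q$ is odd, $s'\cup{}$ has a kernel. So there is $u\in H^0(K_X|_C)$ not in $V|_C$. Since $s$ is null, $su$ lifts to $H^0(2K_X)=V^2$. Thus $su$ is a quadratic form in $s$ and $s''$. Evaluating at a point of $C\cap\Gamma$ where $s''\neq0$, we see that this form is divisible by $s$. After subtracting an element of $V|_C$ from $u$, we have $su=0$ and $u\ne0$.

So $s$ vanishes on some components of $X$. Cut $X$ into the part $X''$ on which $s$ vanishes and the rest $X'$. Let $\Delta''$ be the boundary of $X''$. Then $d(X')\ge L\Delta''\ge2$, because $s$ vanishes on the boundary of $X'$.

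The support of $u$ lies in $X''$, and $u$ vanishes at the nodes where its support meets the rest of $C$. The number of these nodes is positive, and it is even because $\omega_C=2K_X|_C$. Hence $d(X'')\ge2$. It follows that $L\Delta''=2$, that $X''$ is connected, and that $d(X'')\in\{2,3\}$.

The part $X'$ dominates $\Sigma=\pp^2$ and $H^0(2K_X)=V^2$, so $P(X'')=0$. The genus two curve $\Delta''$ has no separating node, because $V$ has rank two on each of its components. Its hyperelliptic involution therefore exchanges the branches at each node and acts as $-1$ on $H^0(\omega_{\Delta''})$.

Gluing $X''$ by this involution gives a Gorenstein stable surface $X^*$ to which $V|_{X''}$ descends. It is a closed block with $p(X^*)\ge2$ and $P(X^*)\le h^0(\omega_{\Delta''}^{2})=3$. So $q(X^*)\ge d(X^*)\in\{2,3\}$, and $X^*$ is a smaller counterexample.

\emph{Step 4: reduction to a leaf.} All cells of type $1$ now have $LF\ge2$, so
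\[2(p-1)\le2\sum a_Z\le\sum a_Z\,LF_Z\le d\le2p-1 .\]
Thus $\Sigma$ is a tree. At most one cell is \emph{odd}, by which we mean that it has type $0$ or $LF=3$. All other cells have $LF=2$.

Suppose first that $p=2$ and that $|K_X|$ has finite base locus. Then $d\le3$, so $q\in\{2,3\}$.

If $q=2$, there is a non-zero null section. By Lemma~\ref{lem:residue}, $d=3$ and the base point of $|K_X|$ is a base point of $|2K_X|$. By Lemma~\ref{lem:curve} it lies on no double curve. So there is no vertical curve, and $h^0(\II_\Gamma(K_X))=0$ for every double curve $\Gamma$. By semicontinuity the same holds for $K_X+\eta$ with $\eta$ general. Since $\chi=1$, Lemma~\ref{lem:para} applies and gives $4\le3$.

If $q=3$, then $d=3$, $\chi=0$, and $H^0(2K_X)=V^2$ has dimension three. So $X$ is non-normal, it has at most three degenerate cusps, and $V$ has no base point on $D$. As $d$ is odd, Proposition~\ref{prop:max} shows that some component is a plane with four lines. On it $V$ is the pencil of lines through a point off these lines, and the six nodes lie on at most three members of the pencil. So the three diagonals of the complete quadrilateral are concurrent. But the diagonals of the lines $x\pm y\pm z=0$ are the coordinate lines.

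This excludes the case where there is a single cell and either $LF=3$ or $d=2$. In the remaining cases $X$ has a vertical curve, since otherwise $q\le1$ by Lemma~\ref{lem:q}(ii).

We can now choose a cell $Z$ with $LF=2$ and a special point $x\in T=\Sigma_Z$ such that the image of no other cell meets $T\setminus\{x\}$. If $\Sigma$ is irreducible, let $x$ be the image of the cell of type $0$ if there is one, and any special point otherwise. If $\Sigma$ is reducible, it has two leaves, and the odd cell spoils at most one of them.

\emph{Step 5: the leaf.} Cut $X$ only along the vertical curves over $x$, and let $Z^+$ be the piece that corresponds to $Z$. Its boundary lies in a fibre of degree two, so $b(Z^+)=1$.

Let $\Gamma$ be a vertical curve on $Z$ over $x$. On $\Gamma$, the space $H^0(2K_X)$ has rank at least two by Lemma~\ref{lem:curve}, while $V^2$ has rank one. Since $\eps\le1$, every section of $2K_X$ vanishing on $\Gamma$ lies in $V^2$. Hence $P(Z^+)\le h^0(2A-x)=2a$. The linear forms vanishing at $x$ and on the other components of $\Sigma$ show that $p(Z^+)\ge a$. Therefore
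\begin{equation}\label{eq:leaf}
q(Z^+)=w(Z^+)\ge d_Z-a\ge d_Z/2 .
\end{equation}

Suppose that $d_Z=2$, so $a=1$. The section of $V|_Z$ vanishing at $x$ has no zero curves besides the boundary of $Z^+$. So $\omega_{Z^+}\cong\OO_{Z^+}$. By Serre duality the cup product on $H^1(\OO_{Z^+})$ is then symplectic, so \eqref{eq:leaf} improves to $q(Z^+)\ge2$. This gives $h^0(Z^+,L)=P(Z^+)=3-q(Z^+)\le1$, although $\dim V|_Z=2$.

So $d_Z\ge3$ and $q(Z^+)\ge2$. If $t=1$, then $Z=Z^+$, contrary to Lemma~\ref{lem:q}(ii). Hence there is another special point $x'$. Over any such point $Z$ is glued to itself. So there is exactly one vertical curve $\Gamma'$ over $x'$. It has degree one, and its preimage in $\bar Z$ is the whole fibre.

The curves $\Gamma$ and $\Gamma'$ meet. Otherwise $H^0(2K_X)$ would have rank at least four on their union, while $V^2$ has rank at most two. Their common point $Q$ is a degenerate cusp and a base point. As $L\Gamma'=1$, the curve $\Gamma'$ has only one branch at $Q$.

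Follow the cycle of nodes over $Q$ from this branch, in either direction. As long as $\bar Z\dashrightarrow T$ is defined at the nodes we pass, its value there is $x'$, so we stay in $Z$ and cannot cross $\Gamma$. But the cycle does cross $\Gamma$. Hence the map is undefined at two distinct nodes, one in each direction.

These nodes lie on every special fibre, and special fibres consist of boundary curves. So $t=2$ and $b(Z)=2$. Lemma~\ref{lem:q}(ii) gives $q(Z)=0$, so $w(Z)=1$. On the other hand, the argument for \eqref{eq:leaf} gives $P(Z)\le2a-1$ and $p(Z)\ge a-1$, so $w(Z)\ge d_Z-a\ge2$. This contradiction completes the proof.
\end{proof}

\begin{prop}\label{prop:pg}
An irregular Gorenstein stable surface $X$ with $2p>d$ satisfies $2p+q\le2d-2$.
\end{prop}
\begin{proof}
If $X$ is a block, this is Proposition~\ref{prop:closed}. Otherwise cut it into blocks $Y_j$ as in \eqref{eq:sum}, so that $q\le\sum w_j$. Each $Y_j$ has a boundary. If $2p_j\le d_j$, then $2p_j+w_j\le2d_j$ by \eqref{eq:eps}. If $2p_j>d_j$, then $2p_j+w_j\le2d_j-2$ by Proposition~\ref{prop:open}. The second case occurs at least once, and we sum over $j$.
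\end{proof}

\section{Non-Gorenstein stable surfaces with $K^2=1$}\label{sec:nongor}
Theorem~C consists of the following proposition and example.

\begin{prop}
An irregular normal stable surface $X$ satisfies $K_X^2\ge2\chi(\OO_X)\ge2$.
\end{prop}
\begin{proof}
The second inequality is Blache's theorem. Let $I$ be the Cartier index of $K_X$, and let $X_n$ be a connected cyclic \'etale cover of degree $n\ge2I$. Its geometric genus $p_n$ is at least $n\chi(\OO_X)$. Letting $n$ grow, we see that it suffices to prove $K_{X_n}^2\ge2p_n-4$.

Let $\pi\colon S\to X_n$ resolve the singularities and the canonical map. Write $\pi^*K_{X_n}=M+\Phi$, with $M$ free and $\Phi$ an effective $\mathbb Q$-divisor.

Suppose that the canonical image is a surface. An exceptional curve meeting $M$ has negative intersection with $\Phi$, so it lies in the support of $\Phi$. Discrepancies are at least $-1$, so a canonical form has order greater than $-1$ along this curve and is regular there. Thus $\OO_M(M)$ is special, and Clifford's theorem gives $K_{X_n}^2\ge M^2\ge2p_n-4$.

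Suppose that the image is a curve, and let $F$ be a general fibre of the Stein factorisation. Then $K_{X_n}^2\ge(p_n-1)K_{X_n}F$, so it suffices to show $K_{X_n}F\ge2$. If the canonical map is a morphism on $X_n$, this holds because $K_{X_n}F=2g(F)-2$ is positive. Otherwise the set of points of indeterminacy is Galois invariant, so it has at least $n$ elements. They lie on $F$ and on a general canonical curve $C$. As $IC$ is Cartier, we get $I\,K_{X_n}F\ge n\ge2I$.
\end{proof}

\begin{exam}
Take four general lines $L_i\subset\pp^2$, indexed by $\mathbb Z/4$. Let $\pi\colon Y\to\pp^2$ be the weighted blow-up of the six nodes, with weights $3$ and $4$ on local equations of the two lines through each node. At $L_i\cap L_{i+1}$ we give weight $3$ to $L_i$; at the other two nodes the choice is arbitrary. Let $H$ be the pull-back of a line and $E$ the sum of the six exceptional curves, each of square $-\frac1{12}$. The strict transforms $D_i$ of the lines are disjoint and smooth. Put $D=\sum D_i$.

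The blow-ups are toroidal, so $(Y,D+E)$ is log-canonical and $K_Y+D+E\sim H$. Hence $\Lambda=K_Y+D$ satisfies
\[\Lambda\sim H-E,\qquad \Lambda^2=1-\tfrac6{12}=\tfrac12,\qquad 4\Lambda\sim D+3E .\]
The degree of $\Lambda$ is $\frac1{12}$ on each exceptional curve, and at least $1-\frac{3+4+4}{12}>0$ on each $D_i$. Every other curve meets $D+E$. So $\Lambda$ is ample.

Glue two copies of $Y$ along $D$ by the identity. By Koll\'ar's theorem this gives a stable surface $X$ with $K_X^2=1$. The surface $Y$ is rational with rational singularities, and $D$ consists of four disjoint copies of $\pp^1$. So the exact sequence
\[0\to\OO_X\to\OO_Y\oplus\OO_Y\to\OO_D\to0\]
gives $q(X)=3$, $p_g(X)=0$ and $\chi(\OO_X)=-2$.
\end{exam}

\end{document}
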